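\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thmsub}[equation]{Theorem}
\newtheorem{lemsub}[equation]{Lemma}
\newtheorem{propsub}[equation]{Proposition}
\newtheorem{corsub}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defnsub}[equation]{Definition}
\newtheorem{exasub}[equation]{Example}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zpbr}{\breve{\mathbb{Z}}_p}
\newcommand{\Qpbr}{\breve{\mathbb{Q}}_p}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\sS}{\mathscr{S}}
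\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\gJ}{\mathfrak{J}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CNL}{\mathrm{CNL}}
\newcommand{\iv}{^{-1}}
\newcommand{\ivp}{[\tfrac1p]}
\newcommand{\pf}{^{p^{-\infty}}}
\newcommand{\riso}{\xrightarrow{\sim}}
\newcommand{\htimes}{\mathbin{\widehat{\times}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Def}{Def}

\title[Central leaves and a factorisation of the loop group]
{Central leaves at parahoric level via a factorisation of the Witt loop group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
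W.~Kim computed the dimension of central leaves in the Kisin--Pappas integral
models of Hodge-type Shimura varieties, and showed that the closed Newton
stratum in a formal neighbourhood is, up to perfection, the product of the
central leaf and the isogeny leaf. We give a short proof of these results that
stays in characteristic~$p$. The product structure comes from writing a Witt
loop group as the product of its integral points and its points over Zink's
ring. The same argument proves the case of $\GL_n$, which was previously an
input.
\end{abstract}
\keywords{Central leaves, Newton strata, Dieudonn\'e displays}
\subjclass[2020]{14L05, 14G35}
\maketitle
\tableofcontents

\section{Introduction}
Let $p>2$ be a prime and let $k:=\overline{\mathbb F}_p$. In the moduli space
of principally polarised abelian varieties over $k$, the points whose
$p$-divisible group lies in a given geometric isomorphism class form a locally
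closed subvariety, called a \emph{central leaf}. Oort \cite{Oort} proved that
central leaves are smooth, and that a Newton stratum is almost the product of a
central leaf and an isogeny leaf. Mantovan \cite{Man} extended this to the PEL
case, and Hamacher \cite{Ham} to the formal neighbourhoods in Hodge-type
Shimura varieties with good reduction. Kim \cite{Kim} then treated parahoric
level. The purpose of this paper is to give a simpler proof of Kim's theorem.

Consider a Shimura datum of Hodge type whose group $G$ over $\Qp$ splits over a
tame extension, with $p\nmid|\pi_1(G^{\mathrm{der}})|$. Let $\sS$ be a
Kisin--Pappas integral model \cite{KP}, with level at $p$ given by a
Bruhat--Tits group scheme $\cG$.\footnote{We read \cite{KP} with the correction
in \cite[\S1.3]{KPZ}: its description of the completed local rings requires a
``very good'' Hodge embedding. That description is also the standing hypothesis
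of \cite[\S5.3]{Kim}.} Write $\bar\sS$ for its special fibre over $k$, and $\sA$
for the abelian scheme given by the Hodge embedding. The Dieudonn\'e module at
$x\in\bar\sS(k)$, with its tensors, defines $b_x\in G(\Qpbr)$ up to
$\sigma$-conjugation by $\cG(\Zpbr)$. Let $[b_x]$ be its $\sigma$-conjugacy
class in $G(\Qpbr)$, let $\nu_{[b_x]}$ be its dominant Newton cocharacter, and
let $2\rho$ be the sum of the positive absolute roots of $G$.

\begin{thm}[{\emph{cf.}\ \cite[Theorem~1.1]{Kim}}]\label{thm:main}
Fix $x\in\bar\sS(k)$. Let $\sC\subset\bar\sS$ be the locus, with its reduced
structure, where $\sA[p^\infty]$ is geometrically isomorphic to
$\sA_x[p^\infty]$.
\begin{enumerate}
\item (Corollary~\ref{cor:global}) The scheme $\sC$ is smooth. The class
$[b_{x'}]$ is locally constant in $x'\in\sC(k)$, and the dimension of $\sC$ at
$x'$ is $\langle2\rho,\nu_{[b_{x'}]}\rangle$.
\item (Corollaries~\ref{cor:APS} and \ref{cor:compat}) Let $\gC_\cG$,
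$\gJ_\cG$ and $\gN_\cG$ be the central leaf, the isogeny leaf and the closed
Newton stratum in $\Spec\hO_{\bar\sS,x}$. There is a natural isomorphism
\[
\pi_\infty:(\gC_\cG\htimes\gJ_\cG)\pf\riso\gN_\cG\pf,
\]
and it is the restriction of Hamacher's isomorphism for $\GL_n$
\cite[Corollary~4.4]{Ham}.
\end{enumerate}
\end{thm}

The wording differs from that of \cite{Kim} in two places. We write $\htimes$
to make explicit that the product is the spectrum of the completed tensor
product. Also, \cite{Kim} asserts that $\sC$ has pure dimension
$\langle2\rho,\nu_{[b_x]}\rangle$. By (1), this holds for the open and closed
part of $\sC$ lying in the Newton stratum of $x$. It can fail for the rest of
$\sC$; \emph{cf.}\ Example~\ref{exa:dim}.

Kim's proof constructs a formal group of tensor-preserving quasi-isogenies,
following Caraiani and Scholze \cite{CS}, and lets it act on the deformation
space. It uses He's results on admissible sets, Dieudonn\'e theory over
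semiperfect rings, lifts to characteristic zero, the Fargues--Fontaine curve,
and the theorem for $\GL_n$. The papers \cite{HK,DvH} build on it. There are
now also approaches to leaves through the EKOR stratification \cite{SYZ,Hoff},
and to product formulae through $p$-adic shtukas and Igusa stacks
\cite{PR,DvHKZ}. None of this machinery is needed below.

Our proof compares two rings attached to the perfection $A$ of a complete
noetherian local ring: the Witt ring $W(A)$, and Zink's subring $\WW(A)$, which
remembers that $A$ is a union of noetherian rings. Put
\[
\Gamma:=\ker\big(G(W(A)\ivp)\to G(\Qpbr)\big),
\]
and let $H$ and $K$ be the subgroups of elements defined over $\WW(A)\ivp$ and
over $W(A)$ respectively. Let $b:=b_x$ and $\varphi(g):=b\sigma(g)b\iv$.

\begin{prop}[Propositions~\ref{prop:factor} and \ref{prop:fixed}]
\label{prop:intro}
There are bijections, functorial in $A$,
\[
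\Gamma/(H\cap K)\riso\Gamma/H\times\Gamma/K
\qquad\text{and}\qquad
\m_A^{\oplus\langle2\rho,\nu_{[b]}\rangle}\riso(\Gamma/H)^\varphi .
\]
\end{prop}

An $A$-point of $\gN_\cG$ turns out to be the same as a class in
$\Gamma/(H\cap K)$ subject to two conditions, one on its image in $\Gamma/H$
and one on its image in $\Gamma/K$. These two factors are the two leaves. So
the first bijection gives the product structure, and the second gives the
dimension.

Apart from the results needed to define the strata, we rely on Dieudonn\'e
theory (\S\ref{ss:displays}), on the construction of $\sS$ with its tensors
(\S\ref{ss:KP}), and on two general facts. One is henselian approximation
(Theorem~\ref{thm:Elkik}). The other is that $p$-divisible groups with constant
Newton polygon are constant up to isogeny over $A$ (Theorem~\ref{thm:OZ}). We
do not recover Kim's group action in mixed characteristic
\cite[Theorem~4.3.1]{Kim}, which is not part of Theorem~\ref{thm:main}.

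Several ideas are borrowed. Hartl and Viehmann \cite{HV} obtain the function
field analogue by $\sigma$-conjugation in a loop group. Approximating modulo a
power of $p$ underlies the product constructions in \cite{Oort,Ham}. The
unipotent group in \S\ref{ss:fixed} is the one that governs leaves in
\cite{CS,Kim,DvH}, and Lemma~\ref{lem:linear}(3) is a case of the
Cartier--Zink presentation of a formal group as a cokernel on $\hW$
\cite{ZinkDisp}. Proposition~\ref{prop:points} is a characteristic~$p$ relative
of \cite[Proposition~3.2.17]{KP} and of the description of formal
neighbourhoods in \cite{PR}. Deducing smoothness from homogeneity is Oort's
argument, also used by Kim. Finally, the difference between $W$ and $\hW$ is
central to the theory of sheared Witt vectors \cite{BMV,HL}, which we do not
use. We have not found the description of leaves by $\Gamma/H$ and $\Gamma/K$
in the literature.

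In \S\ref{sec:prelim} we collect the facts on Witt vectors and displays that we
need. Proposition~\ref{prop:intro} is proved in \S\ref{sec:loop}. In
\S\ref{sec:KP} we describe the $A$-points of Kisin--Pappas deformation spaces,
and in \S\ref{sec:APS} we deduce Theorem~\ref{thm:main}.

\section{Notation and preliminaries}\label{sec:prelim}
We write $\Zpbr:=W(k)$ and $\Qpbr:=W(k)\ivp$. The Frobenius and Verschiebung on
Witt vectors are $\sigma$ and $V$. We only take Witt vectors of $k$-algebras,
so $\sigma V=V\sigma=p$.

\subsection{Zink rings and test rings}\label{ss:test}
Let $\CNL$ be the category of complete noetherian local $k$-algebras with
residue field $k$. Let $T\in\CNL$ have maximal ideal $\m$. For an ideal
$\mathfrak a\subset\m$, let $\hW(\mathfrak a)$ be the set of Witt vectors whose
coordinates lie in $\mathfrak a$ and tend to $0$. Zink's ring \cite{Zink} is
\[
\WW(T):=\Zpbr\oplus\hW(\m)=\varprojlim\nolimits_i\WW(T/\m^i)\subset W(T).
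\]
It is complete for the filtration by the ideals $\hW(\m^i)$, $i\geq1$, which
satisfy
\begin{equation}\label{eqn:fil}
\begin{gathered}
\hW(\m^i)\hW(\m^j)\subset\hW(\m^{i+j}),\qquad
\sigma\hW(\m^i)\subset\hW(\m^{i+1}),\\
\hW(\m^i)/\hW(\m^{i+1})=\textstyle\bigoplus_{n\geq0}V^n[\m^i/\m^{i+1}].
\end{gathered}
\end{equation}
As a limit of nilpotent thickenings of $\Zpbr$, it is a henselian local ring.

\begin{defnsub}
A \emph{test ring} is the perfection $A=\bigcup_nT_n$ of a given reduced
$T\in\CNL$, where $T_n:=T^{1/p^n}\in\CNL$. We write $\m_A$ for its maximal
ideal. A morphism $A\to A'$ of test rings is a $k$-algebra map that restricts
to a local map $T\to T'_n$ for some $n$. We set
\[
\WW(A):=\textstyle\bigcup_n\WW(T_n)\subset W(A),\qquad
\hW(\m_A):=\bigcup_n\hW(\m_{T_n}).
\]
\end{defnsub}

For $Z=\Spec S$ with $S\in\CNL$, let $Z(T)$ be the set of maps $S\to T$ in
$\CNL$, and let $Z(A):=\bigcup_nZ(T_n)$. This functor of $A$ is represented by
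the test ring $S\pf$. By Yoneda's lemma, a functorial bijection
$Z(A)\cong Z'(A)$ gives an isomorphism of schemes $Z\pf\cong(Z')\pf$. Note that
$(Z\htimes Z')(A)=Z(A)\times Z'(A)$, and that a reduced closed subscheme of $Z$
is determined by its points in test rings.

\begin{lemsub}\label{lem:Zink}
The ring $\WW(A)$ is local and henselian, and $\sigma$ is bijective on it. We
have $\WW(A)\ivp\cap W(A)=\WW(A)$, and $W(A)$ is the $p$-adic completion of
$\WW(A)$.
\end{lemsub}
\begin{proof}
The ring is a filtered union of henselian local rings along local maps. An
element $w\in W(\m_A)$ lies in $\hW(\m_A)$ if and only if $\sigma(w)$ does, and
if and only if $V(w)$ does. This gives the claim on $\sigma$ and, as
$p=V\sigma$, the claim on the intersection. Lastly, $\WW(A)$ surjects onto
$W(A)/V^nW(A)=W(A)/p^n$ for every $n$.
\end{proof}

The following approximation theorem goes back to Elkik.

\begin{thmsub}[{\cite[Proposition~5.4.21]{GR}}]\label{thm:Elkik}
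Let $B$ be a $p$-torsion free ring that is henselian along $pB$, with $p$-adic
completion $\widehat B$. For a smooth affine $B\ivp$-scheme $Y$, the image of
$Y(B\ivp)$ in $Y(\widehat B\ivp)$ is dense for the $p$-adic topology.
\end{thmsub}

\subsection{Review of Dieudonn\'e theory}\label{ss:displays}
Let $T\in\CNL$ and $\BI:=V\WW(T)$. A \emph{Dieudonn\'e display}
$(M,M_1,\Phi,\Phi_1)$ over $T$ consists of a finite free $\WW(T)$-module $M$, a
submodule $M_1\supset\BI M$ with $M/M_1$ free over $T$, and $\sigma$-linear
maps $\Phi:M\to M$ and $\Phi_1:M_1\to M$. One requires that
$\Phi_1(V(w)v)=w\Phi(v)$ for $w\in\WW(T)$ and $v\in M$, and that $\Phi_1(M_1)$
generates $M$. The \emph{Hodge filtration} is $M_1/\BI M\subset M/\BI M$.

One can choose a \emph{normal decomposition} $M=M'\oplus M''$ with
$M_1=M'\oplus\BI M''$. Then giving $(\Phi,\Phi_1)$ amounts to giving a
$\sigma$-linear map $\Phi_1|_{M'}\oplus\Phi|_{M''}:M\to M$ with invertible
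linearisation. So $\GL(M)$ acts simply transitively, by composition, on the
display structures on a fixed pair $(M,M_1)$.

By \cite{Zink}, Dieudonn\'e displays over $T$ are equivalent to $p$-divisible
groups over $T$, compatibly with base change in $\CNL$. By
\cite[Theorem~B]{Lau}, $M$ is the value of the covariant Dieudonn\'e crystal on
$\WW(T)$. In particular, $M\otimes W(B)$ is the Dieudonn\'e module over any
perfect $T$-algebra $B$.

If $T$ is reduced, then $\WW(T)$ is $p$-torsion free, and in a basis of $M$ we
can write $\Phi_1=\beta\sigma$ with $\beta$ invertible over $\WW(T)\ivp$. In
this case, quasi-isogenies over $T$ from the group with matrix $\beta$ to the
group with matrix $\beta'$ correspond to invertible matrices $g$ over
$\WW(T)\ivp$ with $g\beta=\beta'\sigma(g)$. (Since $p\in\BI$, the matrix $p^ng$
respects the submodules $M_1$ for large $n$.)

\begin{thmsub}[{\cite[Lemma~4.3.15]{CS}, after \cite{OZ}}]\label{thm:OZ}
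Let $B$ be a perfect strictly henselian local ring. Taking the special fibre is
an equivalence from the isogeny category of $p$-divisible groups over $B$ with
constant Newton polygon to the isogeny category of $p$-divisible groups over
the residue field.
\end{thmsub}

We also use the Dieudonn\'e--Manin classification. It implies that isocrystals
over $k$ acquire no new homomorphisms over a larger algebraically closed field.

\subsection{The operator $\varphi-1$}
For an isocrystal $(N,\varphi)$ over $k$ and a test ring $A$, put
\[
N(A):=N\otimes_{\Zpbr}W(\m_A)\quad\supset\quad
\widehat N(A):=N\otimes_{\Zpbr}\hW(\m_A),
\]
and let $\varphi$ act on both by $\varphi\otimes\sigma$. Part (1) of the next
lemma is a form of \cite[Lemma~3.9]{RR}.

\begin{lemsub}\label{lem:linear}
\begin{enumerate}
\item The map $\varphi-1$ is injective on $N(A)$.
\item If all slopes of $N$ are negative, it is bijective on $N(A)$.
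\item Suppose that the slopes of $N$ lie in $[-1,0)$, and that their sum with
multiplicities is $-d$. Then there is a map of sets
$\tau:\m_A^{\oplus d}\to\widehat N(A)$, functorial in $A$, which induces a
bijection onto $\widehat N(A)/(\varphi-1)\widehat N(A)$.
\end{enumerate}
\end{lemsub}
\begin{proof}
We may assume that $N$ is simple. It then has a basis
$v,\varphi v,\dots,\varphi^{r-1}v$ with $\varphi^rv=p^{-q}v$ and $\gcd(q,r)=1$.
Let $B$ be $W(\m_A)\ivp$ or $\hW(\m_A)\ivp$. As $\sigma$ is bijective on $B$,
we can eliminate all coordinates but the first. This identifies the kernel and
cokernel of $\varphi-1$ on $N\otimes B$ with those of $\sigma^r-p^q$ on $B$.

(1) Suppose that $\sigma^rz=p^qz$ with $z\in W(\m_A)$. If $q\ne0$, then $z=0$
because $\sigma$ preserves the exact power of $p$ dividing a non-zero element.
If $q=0$, then each coordinate $a\in\m_A$ of $z$ satisfies $a^p=a$, so it
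vanishes.

(2) For $q>0$, the operator $\sigma^r-p^q=\sigma^r(1-p^q\sigma^{-r})$ is
inverted on $W(\m_A)$ by a geometric series.

(3) Here $0<q\leq r$, and $\sigma^r-p^q=-D\sigma^q$ with $D:=V^q-\sigma^{r-q}$.
For $T\in\CNL$, consider
\[
f:\hW(\m)\times\m^{\oplus q}\to\hW(\m),\qquad
f(z,a):=Dz+\textstyle\sum_{n=0}^{q-1}V^n[a_n].
\]
If $z'$ and $a'$ have coordinates in $\m^i$, then
$f(z+z',a+a')\equiv f(z,a)+f(z',a')$ modulo $\hW(\m^{i+1})$. On the graded
pieces in \eqref{eqn:fil}, $D$ acts as $V^q$ if $q<r$, and as $V-1$ if $q=r=1$.
In both cases $f$ is bijective on graded pieces, by division with remainder of
polynomials in $V$. By completeness, $f$ is bijective.

Applying this to every $T_n$ shows that $a\mapsto\sum V^n[a_n]$ is a bijection
from $\m_A^{\oplus q}$ to $\hW(\m_A)/D\hW(\m_A)$. On this quotient $p^q$ acts
as the bijection $\sigma^r$, so inverting $p$ does not change it. Thus
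$\tau(a):=v\otimes\sum V^n[a_n]$ has the required property.
\end{proof}

\section{The loop group and its two subgroups}\label{sec:loop}
From now on, $\Lambda$ is a finite free $\Zp$-module, and
$\cG\subset\GL(\Lambda)$ is a smooth closed subgroup scheme whose generic fibre
$G$ is connected and reductive. We choose tensors $(s_\alpha)$ on $\Lambda\ivp$
with pointwise stabiliser $G$; \emph{cf.}\ \cite[Proposition~3.1]{Del}. For a
$p$-torsion free $\Zp$-algebra $B$ we have
$\cG(B)=G(B\ivp)\cap\GL(\Lambda\otimes B)$. We fix $b\in G(\Qpbr)$ such that
$(\Lambda\otimes\Qpbr,b\sigma)$ has slopes in $[-1,0]$. The case
$\cG=\GL(\Lambda)$ is allowed, and is indicated by a subscript $\GL$.

\subsection{The factorisation}
For a test ring $A$, define
\begin{gather*}
\Gamma:=\ker\big(G(W(A)\ivp)\to G(\Qpbr)\big),\\
H:=\Gamma\cap G(\WW(A)\ivp),\qquad K:=\Gamma\cap\cG(W(A)).
\end{gather*}
These groups, and all the bijections below, are functorial in $A$. The group
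$\Gamma$ carries the $p$-adic topology, and $K$ is open in it.

\begin{propsub}\label{prop:factor}
The subgroup $H$ is dense in $\Gamma$. Consequently $\Gamma=HK$, and the map
$\Gamma/(H\cap K)\to\Gamma/H\times\Gamma/K$ is bijective.
\end{propsub}
\begin{proof}
By Lemma~\ref{lem:Zink} and Theorem~\ref{thm:Elkik}, $G(\WW(A)\ivp)$ is dense
in $G(W(A)\ivp)$. Write $\bar g$ for the image of $g$ in $G(\Qpbr)$. The
continuous retraction $g\mapsto g\bar g\iv$ onto $\Gamma$ sends
$G(\WW(A)\ivp)$ to $H$, so $H$ is dense. Since $K$ is open, $\Gamma=HK$. Thus
any two cosets $g_1H$ and $g_2K$ meet, and their intersection is a single coset
of $H\cap K$.
\end{proof}

\subsection{Frobenius-fixed cosets}\label{ss:fixed}
Let $E:=\End(\Lambda)\otimes\Qpbr$, viewed as an isocrystal via
$\varphi(z):=b\sigma(z)b\iv$. Its slope decomposition $E=\bigoplus E_\lambda$
is an algebra grading, with $\lambda\in[-1,1]$. The same formula defines an
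automorphism $\varphi$ of $\Gamma$ that preserves $H$. Define the Lang map
\[
\ell:\Gamma\to\Gamma,\qquad\ell(g):=g\iv\varphi(g).
\]
It is \emph{injective}. Indeed, if $\ell(g)=\ell(g')$, then
$g'g\iv-1\in E(A)$ is fixed by $\varphi$, so it vanishes by
Lemma~\ref{lem:linear}(1). A coset $gH$ is fixed by $\varphi$ exactly when
$\ell(g)\in H$.

The Lie algebra $\g$ of $G_{\Qpbr}$ is a sub-isocrystal of $E$. Put
$\fu:=\bigoplus_{\lambda<0}\g_\lambda$. The non-zero slopes of $\g$ are the
non-zero numbers $\langle\alpha,\nu_{[b]}\rangle$, for $\alpha$ an absolute
root. Hence the slopes of $\fu$ have sum $-d$, where
\[
d:=\langle2\rho,\nu_{[b]}\rangle .
\]
Let $\tau:\m_A^{\oplus d}\to\widehat\fu(A)$ be the direct sum of the maps
$\tau_\lambda$ given by Lemma~\ref{lem:linear}(3) for the $\g_\lambda$ with
$\lambda<0$.

The group $U:=G_{\Qpbr}\cap(1+E_{<0})$ is unipotent with Lie algebra $\fu$, so
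$U=\exp\fu$. Its points in $\Gamma$ and in $H$ form the groups
$\Gamma_U:=\exp\fu(A)$ and $H_U:=\exp\widehat\fu(A)$.

\begin{lemsub}\label{lem:unip}
The map $\ell$ is bijective on $\Gamma_U$. Each element of $H_U$ equals
$h\iv\exp(\tau(a))\varphi(h)$ for a unique pair
$(h,a)\in H_U\times\m_A^{\oplus d}$.
\end{lemsub}
\begin{proof}
Let $z,t\in\fu(A)$. By the Baker--Campbell--Hausdorff formula, the component of
$\log\big(\exp(-z)\exp(t)\exp(\varphi z)\big)$ of slope $\lambda$ is
\[
(\varphi-1)z_\lambda+t_\lambda+
(\text{a Lie polynomial in the }z_\mu,\ \varphi z_\mu,\ t_\mu
\text{ with }\lambda<\mu<0).
\]
So we can solve for one slope at a time, starting with the slope nearest to
$0$. For the first claim, take $t=0$ and use Lemma~\ref{lem:linear}(2). For the
second, take $z\in\widehat\fu(A)$ and $t=\tau(a)$, and use
Lemma~\ref{lem:linear}(1) and (3).
\end{proof}

\begin{propsub}\label{prop:fixed}
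The map $a\mapsto\ell\iv(\exp\tau(a))H$ is a bijection
$\m_A^{\oplus d}\riso(\Gamma/H)^\varphi$.
\end{propsub}
\begin{proof}
We have $\ell(gh)=h\iv\ell(g)\varphi(h)$. So by Lemma~\ref{lem:unip}, the map
is a bijection onto the subset $(\Gamma_U/H_U)^\varphi$ of
$(\Gamma/H)^\varphi$. It remains to show that every fixed coset $gH$ meets
$\Gamma_U$.

Choose $\Zpbr$-lattices $L_\lambda\subset E_\lambda$ that are $\varphi$-stable
for $\lambda\geq0$. After scaling them by a power of $p$, their sum $L$
satisfies $L\cdot L\subset L$. By Proposition~\ref{prop:factor}, we may choose
the representative $g$ so close to $1$ that $\ell(g)\in1+L\otimes W(A)$. Since
$\ell(g)\in H$, Lemma~\ref{lem:Zink} gives $\ell(g)\in1+L\otimes\hW(\m)$, where
$\m$ is the maximal ideal of some $T_n$.

We now work in $\Gamma_\GL$. If $z_-\in L_{<0}\otimes\hW(\m)$ and
$z_+\in L_{\geq0}\otimes\hW(\m^i)$, then \eqref{eqn:fil} gives
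\[
(1+z_+)\iv(1+z_-+z_+)\,\varphi(1+z_+)\equiv1+z_-
\mod L\otimes\hW(\m^{i+1}).
\]
Start from $\ell(g)$ and apply this for $i=1,2,\dots$. The product of the
successive factors $1+z_+$ converges to some $h\in1+L_{\geq0}\otimes\hW(\m)$
with
\[
\ell(gh)=h\iv\ell(g)\varphi(h)\in1+L_{<0}\otimes\hW(\m).
\]
By Lemma~\ref{lem:unip} for $\GL(\Lambda)$ and the injectivity of $\ell$, the
element $u:=gh$ lies in $1+E_{<0}(A)$.

Finally, $gs_\alpha=s_\alpha$ gives
$h\iv s_\alpha-s_\alpha=u\iv s_\alpha-s_\alpha$. The tensor $s_\alpha$ is fixed
by $b\sigma$, so it has slope $0$. The left side therefore has only components
of slope $\geq0$, and the right side only components of slope $<0$. Both sides
vanish, so $h\in H$ and $u\in\Gamma_U$.
\end{proof}

\section{Kisin--Pappas deformation rings}\label{sec:KP}

\subsection{Review of the Kisin--Pappas construction}\label{ss:KP}
\begin{defnsub}\label{def:KP}
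Let $R\in\CNL$ be reduced, and put $\gD:=\Spec R$. Let $X$ be a $p$-divisible
group over $R$ with special fibre $\BX$ and display $(M,M_1,\Phi,\Phi_1)$. We
call $X$, together with an identification $M=\Lambda\otimes\WW(R)$, a
\emph{Kisin--Pappas family} for $(\cG,b)$ if the following hold.
\begin{enumerate}
\item[(KP1)] The classifying map from $\gD$ to the equal characteristic
deformation space $\Def(\BX)$ is a closed immersion.
\item[(KP2)] We have $\Phi_1=b^{\mathrm{univ}}\sigma$ for some
$b^{\mathrm{univ}}\in G(\WW(R)\ivp)$ lifting $b$.
\item[(KP3)] The Hodge filtration identifies $R$ with the completed local ring,
at a $k$-point, of a $\cG$-stable closed subscheme of a Grassmannian of
$\Lambda\otimes k$.
\end{enumerate}
\end{defnsub}

The universal deformation of $\BX$, in a suitable basis, is such a family for
$(\GL(\Lambda),b)$; \emph{cf.}\ \cite[\S3.1]{KP}. For $x\in\bar\sS(k)$, the
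restriction of $\sA[p^\infty]$ to $\hO_{\bar\sS,x}$ is such a family for
$(\cG,b_x)$, by \cite[\S3.2.12, Corollary~4.2.4]{KP} and \cite[\S1.3]{KPZ}.
There the subscheme in (KP3) is the geometric special fibre of the local model,
which is reduced \cite[Theorem~2.1.2]{KP}.

In \S\ref{ss:global}, and nowhere else, we need to know that the tensors at
different points of $\bar\sS$ fit together. The following is
\cite[Proposition~1]{HK}, restricted to the special fibre. It is a statement
about the construction of the tensors and does not involve leaves.
\begin{enumerate}
\item[(KP4)] The Witt vector display of $\sA[p^\infty]$ over $\bar\sS$ carries
tensors whose restriction to $\hO_{\bar\sS,x}$ is $(s_\alpha\otimes1)$, for
every $x\in\bar\sS(k)$.
\end{enumerate}

\subsection{Points with values in test rings}
Fix a Kisin--Pappas family and a test ring $A$. For $y\in\gD(A)$, let $X_y$ and
$b_y\in Hb$ be the pull-backs of $X$ and $b^{\mathrm{univ}}$. By (KP3), we may
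view $y$ as a direct summand of $\Lambda\otimes A$, and $K$ acts on $\gD(A)$
through $W(A)\to A$. Put
\[
\cB:=\{eb_y:\ e\in K,\ y\in\gD(A)\}\subset\Gamma b .
\]

\begin{lemsub}\label{lem:B}
For $y\in\gD(A)$ and $e\in K$, the element
$\delta(y,e):=e\,b_{e\iv y}\,\sigma(e)\iv b_y\iv$ lies in $K$. Consequently
$K\cB K=\cB$.
\end{lemsub}
\begin{proof}
Let $\Lambda_y\subset\Lambda\otimes W(A)$ be the preimage of $y$. A normal
decomposition shows that
\begin{equation}\label{eqn:lattice}
b_y\,\sigma(\Lambda_y)=\Lambda\otimes W(A).
\end{equation}
As $e\iv\Lambda_y=\Lambda_{e\iv y}$, the element $\delta(y,e)\in\Gamma$ maps
$\Lambda\otimes W(A)$ onto itself, so it lies in $K$. Therefore
$b_y\sigma(e)\in Kb_{e\iv y}\subset\cB$, and we conclude because $\sigma(K)=K$.
\end{proof}

The next proposition is the moduli interpretation of $\gD$ that we need. Its
proof is a formal inverse function theorem.

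\begin{propsub}\label{prop:points}
For each $\beta\in Hb\cap\cB$ there is a unique $y\in\gD(A)$ such that
$\beta=e\,b_y\,\sigma(e)\iv$ for some $e\in H\cap K$.
\end{propsub}
\begin{proof}
For $T\in\CNL$, put $\hG(T):=\ker\big(\cG(\WW(T))\to\cG(\Zpbr)\big)$. By
Lemma~\ref{lem:Zink}, we have $H\cap K=\bigcup_n\hG(T_n)$.

Suppose that $b_{y'}=eb_y\sigma(e)\iv$ with $e\in H\cap K$. Then $y'=ey$ by
\eqref{eqn:lattice}. So over some $T_n$, the matrix $e$ is an isomorphism
between the displays of $X_y$ and $X_{y'}$ that lifts the identity. By (KP1),
$y=y'$. This proves uniqueness.

For existence, write $\beta=e'b_y$ with $e'\in K$. Then $e'\in H\cap K$. If
$e'=\delta(y,e)$, then $\beta=e\,b_{e\iv y}\,\sigma(e)\iv$. So it suffices to
show that $\delta(y,-)$ is bijective on $\hG(T)$ for all reduced $T\in\CNL$ and
$y\in\gD(T)$.

\emph{Step 1: passage to artinian rings.} Let $T\in\CNL$ be arbitrary, with
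$y\in\gD(T)$ and $e\in\hG(T)$. Transport the display of $X_{e\iv y}$ along $e$.
The result has the same pair $(M,M_1)$ as the display of $X_y$. By
\S\ref{ss:displays}, there is a unique $\delta(y,e)\in\GL(M)$ with
\[
e\circ\Phi_{1,e\iv y}\circ e\iv=\delta(y,e)\circ\Phi_{1,y},
\]
and likewise for $\Phi$. This definition is functorial in $T$. For reduced $T$
it agrees with the previous one, so $\delta(y,e)\in\hG(T)$ in that case. The
same then holds for artinian $T$. Indeed, $y$ extends to a surjection from a
reduced ring $R[[t_1,\dots,t_m]]$ onto $T$, and $e$ lifts to that ring because
$\cG$ is smooth. Since $\hG(T)=\varprojlim\hG(T/\m^i)$, it suffices to prove
bijectivity for artinian $T$.

\emph{Step 2: passage to the tangent space.} We have
$\hG(k[\epsilon])=1+\ft$, where $\epsilon^2=0$ and
\[
\ft:=\Lie\cG\otimes_{\Zp}\hW(k\epsilon)=\textstyle\bigoplus_{i\geq0}\ft_i,
\qquad\ft_i:=\Lie\cG\otimes_{\Zp}V^i[k\epsilon].
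\]
Rescaling $\epsilon$ makes each $\ft_i$ a finite-dimensional $k$-vector space.
Let $y_0\in\gD(k[\epsilon])$ be the constant point, and define
$\theta:\ft\to\ft$ by $\delta(y_0,1+z)=1+\theta(z)$.

Let $T'\to T$ be a surjection of artinian rings whose kernel has length one,
and identify this kernel with $k\epsilon$. Then $\hG(T')\to\hG(T)$ is
surjective with kernel $1+\ft$. The ring $T'\times_kk[\epsilon]$ has two
projections and an addition map to $T'$. Functoriality of $\delta$ for these
three maps gives
\[
\delta\big(y,e(1+z)\big)=\delta(y,e)\,(1+\theta(z))
\qquad(y\in\gD(T'),\ e\in\hG(T'),\ z\in\ft).
\]
Taking $T'=k[\epsilon]$ shows that $\theta$ is additive, and it is then
$k$-linear by functoriality. By induction on the length, it remains to show
that $\theta$ is bijective.

\emph{Step 3: $\theta$ is bijective.} If $\theta(z)=0$, then $e:=1+z$ is an
isomorphism of deformations $X_{e\iv y_0}\cong X_{y_0}$. By (KP1),
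$e\iv y_0=y_0$. Deformations of $p$-divisible groups have no non-trivial
automorphisms, so $z=0$. Thus $\theta$ is injective.

Now let $z=\xi\otimes V(w)\in\ft_i$, with $i\geq1$ and
$w\in V^{i-1}[k\epsilon]$. Then $e:=1+z$ fixes $y_0$. Take a normal
decomposition $M'\oplus M''$ of the display of $\BX$. The ideal
$\hW(k\epsilon)$ has square zero and is killed by $\sigma$, so
\begin{align*}
e\,\Phi_1(e\iv v)&=(1+z)\Phi_1(v)-w\,\Phi(\xi v)&&(v\in M'),\\
e\,\Phi(e\iv v)&=(1+z)\Phi(v)&&(v\in M'').
\end{align*}
Hence $\theta(z)-z$ has entries in $V^{i-1}[k\epsilon]$, that is,
$\theta(z)\in z+\ft_{i-1}$. As $\theta(\ft_0)$ is finite-dimensional, it
follows that $\theta$ preserves $\ft_0\oplus\dots\oplus\ft_n$ for all large
$n$. Being injective, it is bijective on each of these finite-dimensional
spaces, and so on $\ft$.
\end{proof}

\section{The almost product structure}\label{sec:APS}

\subsection{The Newton stratum and its leaves}
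We keep a Kisin--Pappas family for $(\cG,b)$, and consider three reduced closed
subschemes of $\gD$.
\begin{itemize}
\item The \emph{closed Newton stratum} $\gN_\cG$ is the locus where $X$ has the
Newton polygon of $\BX$.
\item The \emph{central leaf} $\gC_\cG\subset\gN_\cG$ is the locus where $X$ is
geometrically isomorphic to $\BX$. It is closed by \cite[Theorem~2.2]{Oort}.
\item The \emph{isogeny leaf} $\gJ_\cG\subset\gN_\cG$ is the reduced
intersection of $\gD$ with the completion of the reduced Rapoport--Zink space
of $\BX$. Thus for reduced $T$, a point $y\in\gD(T)$ lies in $\gJ_\cG(T)$ if
and only if the identity of $\BX$ lifts to a quasi-isogeny
$X_y\dashrightarrow\BX_T$ over $\Spec T$.
\end{itemize}

\begin{propsub}\label{prop:strata}
A point $y\in\gD(A)$ lies in $\gN_\cG(A)$ if and only if there is
$g_y\in\Gamma$, necessarily unique, with $b_y=g_y\iv b\,\sigma(g_y)$. For such
$y$ we have
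\[
y\in\gJ_\cG(A)\iff g_y\in H,\qquad\qquad y\in\gC_\cG(A)\iff g_y\in K .
\]
\end{propsub}
In particular $b^{\mathrm{univ}}$ has class $[b]$ at every point of $\gN_\cG$.
So $\gN_\cG$ is also the closed Newton stratum of the isocrystal with
$G$-structure, which is how it is defined in \cite{Kim}.

\begin{proof}
The equation reads $b_y=\ell(g_y)b$, so it has at most one solution, even in
$\Gamma_\GL$. If it has one, then the Newton polygon of $X_y$ is constant.
Conversely, let $y\in\gN_\cG(A)$. By Theorem~\ref{thm:OZ}, the identity of
$\BX$ lifts to a quasi-isogeny $X_{y,A}\dashrightarrow\BX_A$. On Dieudonn\'e
modules this is an element $g\in\Gamma_\GL$ with $gb_y=b\sigma(g)$. Since $b_y$
and $b$ fix $s_\alpha$, the tensor $gs_\alpha-s_\alpha$ is fixed by $b\sigma$.
It vanishes by Lemma~\ref{lem:linear}(1), so $g\in\Gamma$.

The claim on $\gJ_\cG$ follows from uniqueness and the description of
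quasi-isogenies over the rings $T_n$ in \S\ref{ss:displays}.

If $g_y\in K$, then $g_y$ is an isomorphism of Dieudonn\'e modules at every
geometric point, so $y\in\gC_\cG(A)$. Conversely, let $y\in\gC_\cG(A)$, and let
$A\to\kappa$ be a geometric point with kernel $\mathfrak p$. Choose an
isomorphism $X_{y,\kappa}\cong\BX_\kappa$, with matrix
$f\in\GL(\Lambda\otimes W(\kappa))$. Then $j:=g_yf\iv$ is an automorphism of
the isocrystal of $\BX_\kappa$, so it is defined over $\Qpbr$. Hence
$f=j\iv g_y$ and its inverse have entries in
\[
W(A/\mathfrak p)\ivp\cap W(\kappa)=W(A/\mathfrak p).
\]
Reducing modulo $\m_A$, where $g_y$ becomes $1$, we find that
$j\in\GL(\Lambda\otimes\Zpbr)$. So $g_y=jf$ and its inverse are integral at
$\kappa$. This holds at every geometric point of the perfect ring $A$, so
$g_y\in K$.
\end{proof}

\subsection{Product structure of the Newton stratum}
By Lemma~\ref{lem:B}, the set
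\[
Y:=\{gK\in\Gamma/K:\ g\iv b\,\sigma(g)\in\cB\}
\]
is well defined. It contains the trivial coset.

\begin{thmsub}\label{thm:APS}
The map $y\mapsto(g_yH,g_yK)$ is a bijection
\[
\gN_\cG(A)\riso(\Gamma/H)^\varphi\times Y .
\]
It identifies $\gC_\cG(A)$ with $(\Gamma/H)^\varphi\times\{K\}$, and
$\gJ_\cG(A)$ with $\{H\}\times Y$.
\end{thmsub}
\begin{proof}
By Propositions~\ref{prop:points} and \ref{prop:strata}, the map $y\mapsto g_y$
identifies $\gN_\cG(A)$ with the set of classes $g\in\Gamma/(H\cap K)$ such
that
\[
g\iv b\,\sigma(g)\in Hb\qquad\text{and}\qquad g\iv b\,\sigma(g)\in\cB .
\]
The first condition says that $gH\in(\Gamma/H)^\varphi$, and the second that
$gK\in Y$. So the map is bijective by Proposition~\ref{prop:factor}. The two
leaves are identified by Proposition~\ref{prop:strata}.
\end{proof}

\begin{corsub}\label{cor:APS}
We have $\gC_\cG\pf\cong\Spec k[[t_1,\dots,t_d]]\pf$ with
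$d=\langle2\rho,\nu_{[b]}\rangle$, and hence $\dim\gC_\cG=d$. There is an
isomorphism $\pi_\infty:(\gC_\cG\htimes\gJ_\cG)\pf\riso\gN_\cG\pf$, where
$y=\pi_\infty(y_1,y_2)$ is characterised by
\begin{equation}\label{eqn:pi}
g_yH=g_{y_1}H\qquad\text{and}\qquad g_yK=g_{y_2}K .
\end{equation}
\end{corsub}
\begin{proof}
Theorem~\ref{thm:APS} and Proposition~\ref{prop:fixed} give functorial
bijections $\gC_\cG(A)\cong\m_A^{\oplus d}$ and
$\gC_\cG(A)\times\gJ_\cG(A)\cong\gN_\cG(A)$. Apply Yoneda's lemma as in
\S\ref{ss:test}.
\end{proof}

\begin{corsub}\label{cor:compat}
\begin{enumerate}
\item The subscheme $\gC_\cG\subset\Def(\BX)$ is the same for all
Kisin--Pappas families for $(\cG,b)$.
\item The isomorphism $\pi_\infty$ for $\cG$ is the restriction of the one for
$\GL(\Lambda)$, and the latter is Hamacher's.
\end{enumerate}
\end{corsub}
\begin{proof}
A change of basis of the display of $X_y$ that is trivial over $k$ multiplies
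$g_y$ on the right by an element of $H_\GL\cap K_\GL$. So $g_yH_\GL$ and
$g_yK_\GL$ depend only on the deformation $X_y$. It follows that the bijections
of Theorem~\ref{thm:APS} for $\cG$ and for $\GL(\Lambda)$ are compatible. This
proves the first half of (2). It also proves (1), because $\gC_\cG(A)$ is the
subset $(\Gamma/H)^\varphi$ of $\gC_\GL(A)=(\Gamma_\GL/H_\GL)^\varphi$.

Now let $\cG=\GL(\Lambda)$. Hamacher's map is defined by transferring
quasi-isogenies; \emph{cf.}\ \cite[\S2.4, \S4.1]{Ham}. Given $(y_1,y_2)$, take
an isogeny $\BX_A\to X_{y_2,A}$ lifting a power of $p$. Move its kernel into
$X_{y_1,A}$ by the trivialisation $\BX_A\cong X_{y_1,A}$ that lifts the
identity. The quotient is the deformation $X_y$ assigned to $(y_1,y_2)$. The
transferred kernel is finite locally free, so it descends to some $T_n$.
Therefore the identity of $\BX$ lifts to a quasi-isogeny
$X_y\dashrightarrow X_{y_1}$ over $T_n$, and to an isomorphism
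$X_y\cong X_{y_2}$ over $A$. Their matrices lie in $H$ and in $K$ respectively.
By the uniqueness of $g_y$, this gives \eqref{eqn:pi}.
\end{proof}

\subsection{Application to Shimura varieties}\label{ss:global}
We return to the setting of Theorem~\ref{thm:main}. For $x'\in\sC(k)$, the ring
$\hO_{\sC,x'}$ is reduced because $\sC$ is reduced and excellent. So its
spectrum is the central leaf of the Kisin--Pappas family over
$\hO_{\bar\sS,x'}$. Part (2) of the theorem is now
Corollaries~\ref{cor:APS} and \ref{cor:compat}(2). Part (1) is the following.

\begin{corsub}\label{cor:global}
The scheme $\sC$ is smooth, and has dimension
$\langle2\rho,\nu_{[b_{x'}]}\rangle$ at $x'\in\sC(k)$. On each connected
component of $\sC$, the element $b_{x'}$ is constant up to $\sigma$-conjugation
by $\cG(\Zpbr)$.
\end{corsub}
\begin{proof}
The dimension is given by Corollary~\ref{cor:APS}.

Let $x_1$ and $x_2$ be closed points of one irreducible component of $\sC$.
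Choose a geometric generic point $\Spec\kappa$ of that component which lifts to
both $\Spec\hO_{\sC,x_i}$. By (KP4), the two lifts define the same tensors on
the Dieudonn\'e module over $\kappa$. Apply Proposition~\ref{prop:strata} to
the tautological point of each of the two leaves. It shows that this module
with tensors is isomorphic to
$(\Lambda\otimes W(\kappa),b_{x_i}\sigma,(s_\alpha))$ for both $i$. So
$b_{x_2}=e\iv b_{x_1}\sigma(e)$ for some $e\in\cG(W(\kappa))$. Being a map
between isocrystals defined over $k$, the element $e$ lies in $\cG(\Zpbr)$.
This proves the last assertion (compare \cite[Theorem~2.11]{Hes}).

Changing the basis at $x_2$ by $e$ preserves (KP1)--(KP3), so we may assume
that $b_{x_1}=b_{x_2}$. Then $\hO_{\sC,x_1}\cong\hO_{\sC,x_2}$ by
Corollary~\ref{cor:compat}(1). Since $\sC$ is reduced, we can take $x_2$ to be
a smooth point of $\sC$. Hence $\sC$ is smooth at $x_1$.
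\end{proof}

\begin{exasub}\label{exa:dim}
Different components of $\sC$ can have different dimensions. Let
$G\subset\GL_2^3$ be the group of triples with equal determinants, with
hyperspecial level at $p$. Then $\bar\sS$ parametrises triples of elliptic
curves $(\mathcal E_1,\mathcal E_2,\mathcal E_3)$ with level structure. Choose
the Hodge embedding with
$\sA=\mathcal E_1^2\times\mathcal E_2\times\mathcal E_3$. The locus where only
$\mathcal E_1$ is ordinary has dimension $1$, and the locus where only
$\mathcal E_1$ is supersingular has dimension $2$. On both, $\sA$ is a product
of two ordinary and two supersingular elliptic curves. So the two loci together
form a single $\sC$.
\end{exasub}

\end{document}
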